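\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\ee{\varepsilon}
\def\Cox{\hfill \Box}

\begin{document}

\begin{center}
{\large \bf Perfect spacing of Poisson zeros under repeated differentiation\\
follows from a first moment bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract:}
Let $f$ be the random entire function whose zeros are the points of a
unit intensity Poisson process on $\R$. Pemantle and Subramanian proved
by a saddle point analysis that the zeros of $f^{(k)}$ converge in
distribution to a uniform random translate of $\Z$. We give a short
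proof that needs no saddle point. It also shows that, on any bounded
interval, the zeros lie within $O(k^{-1/2})$ of a lattice, in probability.

\section{Introduction}
\label{sec:intro}

Differentiation tends to make real zeros more regular. An early result
of this kind, attributed to M.~Riesz~\cite{Sto26}, is that for a
polynomial with only real zeros, passing to the derivative cannot shrink
the smallest gap. Farmer and Rhoades~\cite{FR05} proposed that if the
zeros of an entire function are real and reasonably distributed, then
its high derivatives should look locally like a cosine. Their argument
is incomplete (see~\cite[Section~1]{PS17}), and the statement is now
called the cosine universality conjecture. It was proved for the Riemann
$\Xi$-function by Ki~\cite{Ki06}, for the extended Selberg class by
Gunns and Hughes~\cite{GH19}, and for a large class of even functions by
Campbell, O'Rourke and Renfrew~\cite{COR24}.

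Pemantle and Subramanian~\cite{PS17} settled the case in which the zeros
form a Poisson process. This function is not even, and theirs is the
only earlier proof of which we are aware. It evaluates the Taylor
coefficients asymptotically. To do so it locates a random saddle point
near $ik/\pi$, obtains uniform estimates on the first three derivatives
of the phase, and divides the contour into six arcs, with the estimates
holding outside certain exceptional events.

We give a proof in which none of these steps occurs. From~\cite{PS17} we
keep the plan of approximating $f^{(k)}$ by a sinusoid, using Cauchy's
formula on a circle of radius about $k/\pi$. However, we only bound the
integral from above, by the triangle inequality and one expectation. The
matching lower bound comes from the exact identity
$$\E \log |f^{(k)}(0)| = k \log \pi \, ,$$
which holds because every ratio $f^{(k+1)}(0)/f^{(k)}(0)$ has a Cauchy
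law. That law is an instance of a principle of Aizenman and
Warzel~\cite{AW15} on stationary Herglotz functions (see~\cite{NN26} for
recent developments), and the short proof included here is an adaptation
of theirs. The case $k=0$ also appears in~\cite{PS17}. What we believe to
be new is the use of this law for all $k$, together with the moment bound
in Lemma~\ref{lem:moment}, to replace the saddle point method.

The paper is arranged as follows. Section~\ref{sec:statements} constructs
$f$, states the main result, and reduces it to an approximation of
$f^{(k)}$ by a sine function, Theorem~\ref{th:sine}.
Section~\ref{sec:coeff} establishes the Cauchy law and the identity
above. Section~\ref{sec:cauchy} bounds the Cauchy integral and finishes
the proof. Only textbook facts are used without proof.

\section{Statements and preliminary results}
\label{sec:statements}

\subsection{Formalities}

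Let $N$ be a unit intensity Poisson process on $\R$. Sums and products
indexed by $x$ run over the points of $N$. We use Campbell's
formulas~\cite[Chapter~3]{Kin93}. If $g$ is nonnegative or integrable,
then $\sum g(x)$ has mean $\int g$. If $g \in L^1 \cap L^2$, its variance
is $\int |g|^2$. If $g$ is bounded and nonnegative, then
\begin{equation} \label{eq:campbell}
\E \prod_{|x| \leq M} g(x) = \exp \int_{-M}^M (g(u) - 1) \, du \, .
\end{equation}

A zero set is regarded as a counting measure, with multiplicities, and
convergence in distribution refers to the vague topology. Thus random
sets $Z_k \subset \R$ converge in distribution to $Z$ if and only if
$\sum_{v \in Z_k} \varphi(v)$ converges in distribution to
$\sum_{v \in Z} \varphi(v)$ for every continuous $\varphi \geq 0$ of
compact support~\cite[Theorem~16.16]{Kal02}.

\subsection{Construction of $f$}

The function studied in~\cite{PS17} is
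$$f(z) := \lim_{M \to \infty} f_M(z) \, , \qquad
  f_M(z) := \prod_{|x| \leq M} \left( 1 - \frac{z}{x} \right) .$$
For completeness we verify its basic properties.

\begin{pr} \label{pr:f}
Almost surely, the limit exists locally uniformly on $\C$, the zero set
of $f$ is $N$, and every derivative $f^{(k)}$ has only real zeros. For
each $t \in \R$, the function $f(t + \cdot)/f(t)$ has the same law
as~$f$.
\end{pr}

\noindent{\sc Proof:}
With $S_M := \sum_{|x| \leq M} 1/x$ we have
$f_M(z) = e^{-zS_M} \prod_{|x| \leq M} (1 - z/x) e^{z/x}$. The last
product converges locally uniformly, with zero set $N$, because
$\sum x^{-2} < \infty$ almost surely. The process $(S_M - S_1)_{M \geq 1}$
is a martingale with variance at most~2, so $S_M$ converges almost
surely as well. Since $f(0) = 1$ and $f$ has infinitely many zeros, no
derivative of $f$ vanishes identically. The zeros of $f_M^{(k)}$ are real
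for large $M$ by Rolle's theorem, so those of $f^{(k)}$ are real by
Hurwitz's theorem.

The shifted process $N - t$ has the same law as $N$, and its $M^{th}$
partial product is
$$\prod_{|x-t| \leq M} \left( 1 - \frac{z}{x-t} \right)
  = \prod_{|x-t| \leq M} \frac{1 - (t+z)/x}{1 - t/x} \, .$$
This differs from $f_M(t+z)/f_M(t)$ only by the factors belonging to
points in the symmetric difference of $[-M,M]$ and $[t-M,t+M]$. The
expected number of these factors is at most $2|t|$, and for fixed $z$
each is $1 + O(1/M)$. Hence the two limits agree almost surely.
$\Cox$

\subsection{Main result and reduction to a sine approximation}

\begin{thm}[Main result; Pemantle and Subramanian] \label{th:main}
Let $U$ be uniform on $(0,1)$. The zero set of $f^{(k)}$ converges in
distribution to $U + \Z$ as $k \to \infty$.
\end{thm}

We deduce this from the following quantitative statement. Throughout,
$C_L$ denotes a positive nonrandom constant depending only on $L$.

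\begin{thm}[sine approximation] \label{th:sine}
There are real random variables $A_k \neq 0$, $U_k$ and $Y_k \geq 1$,
with $U_k$ uniform on $(0,1)$ and $\E \log Y_k \leq 3$, such that for all
$L \geq 1$ and $k \geq 2 \pi L$, almost surely,
\begin{equation} \label{eq:sine}
\sup_{|z| \leq L} \left| \frac{f^{(k)}(z)}{A_k} - \sin \pi (z - U_k) \right|
  \leq \frac{C_L Y_k}{\sqrt{k}} \, .
\end{equation}
\end{thm}

\noindent{\sc Proof of Theorem~\ref{th:main} from Theorem~\ref{th:sine}:}
Fix a continuous $\varphi$ supported in $[-L+2, L-2]$, and let $\ee_k$ be
the right-hand side of~\eqref{eq:sine}. By Markov's inequality,
$\P(Y_k > T) \leq 3/\log T$ for $T > 1$. Thus $\ee_k = O(k^{-1/2})$ in
probability.

Suppose that $\ee_k < 1/2$. The identity
$|\sin(a+ib)|^2 = \sin^2 a + \sinh^2 b$ gives
$|\sin \pi w| \geq 2 \, {\rm dist}(w, \Z)$ for all $w \in \C$. Therefore
every zero of $f^{(k)}$ in $[-L,L]$ is within $\ee_k/2$ of $U_k + \Z$.
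By the same inequality and Rouch\'e's theorem, each disk of radius
$\ee_k$ centered at a point of $(U_k + \Z) \cap [-L+1, L-1]$ contains
exactly one zero, which is simple. These disks are disjoint and there are
at most $2L$ of them, so
$$\Bigg| \sum_{v : f^{(k)}(v) = 0} \varphi(v)
   - \sum_{j \in \Z} \varphi(U_k + j) \Bigg|
   \leq 2L \sup_{|v - v'| \leq \ee_k} |\varphi(v) - \varphi(v')| \, .$$
The left-hand side therefore tends to zero in probability. For every $k$
the second sum has the law of $\sum_j \varphi(U+j)$, and the theorem
follows.
$\Cox$

\section{The logarithmic mean of the coefficients}
\label{sec:coeff}

\subsection{Overview}

In Section~\ref{sec:cauchy}, Cauchy's formula will supply a random
variable $B_k \geq |f^{(k)}(0)|$ such that $f^{(k)}$ is locally within
$O(B_k/\sqrt{k})$ of a sinusoid. This is useful only if $B_k$ is not much
larger than $|f^{(k)}(0)|$, that is, if there is little cancellation in
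the integral. Because $\log (B_k/|f^{(k)}(0)|)$ is nonnegative, it is
enough to bound its mean, much as one obtains lower bounds for an
analytic function from upper bounds and Jensen's formula. In this section
we compute $\E \log |f^{(k)}(0)|$. In the next we bound $\E \log B_k$.

\subsection{Ratios of consecutive derivatives}

Let $h_k := f^{(k+1)}/f^{(k)}$. By Proposition~\ref{pr:f}, $h_k$ is
analytic in the upper half plane, and the law of $h_k(z)$ there depends
only on $\Im z$.

\begin{lem} \label{lem:h}
For each $k \geq 0$ we have $\Im h_k \leq 0$ in the upper half plane, and
$h_k(iy) \to -i\pi$ in probability as $y \to +\infty$.
\end{lem}

\noindent{\sc Proof:}
Let $p$ be a nonconstant polynomial with real zeros $v_j$, and let
$g(z) := p'(z)/p(z) = \sum_j (z - v_j)^{-1}$. If $\Im z = y > 0$, then
$$-\Im g(z) = y \sum_j |z - v_j|^{-2} \geq y \, |g'(z)| \, ,
  \qquad \mbox{so} \qquad
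  \left| \frac{p''(z)}{p'(z)} - \frac{p'(z)}{p(z)} \right|
  = \left| \frac{g'(z)}{g(z)} \right| \leq \frac{1}{y} \, .$$
Taking $p = f_M^{(k)}$ and letting $M \to \infty$ gives
$\Im h_k(z) \leq 0$ and $|h_{k+1}(z) - h_k(z)| \leq 1/y$. It remains to
prove the limit for $k = 0$. The sum $\sum_{|x| \leq M} (iy - x)^{-1}$
has mean $-2i \arctan(M/y)$ and variance at most $\pi/y$. By Fatou's
lemma, $\E |h_0(iy) + i\pi|^2 \leq \pi/y$.
$\Cox$

\begin{thm}[Cauchy law] \label{th:cauchy}
For each $k \geq 0$, almost surely $f^{(k)}(0) \neq 0$, and
$$\xi_k := \frac{f^{(k+1)}(0)}{\pi f^{(k)}(0)}$$
has the standard Cauchy distribution.
\end{thm}

\noindent{\sc Proof:}
Fix $s > 0$. By Lemma~\ref{lem:h}, the random analytic function
$\exp(-i s h_k(z))$ is bounded by~1 in the upper half plane, so its mean
is analytic there. The mean depends only on $\Im z$, hence is constant.
Letting $z = iy$ and $y \to \infty$ identifies the constant:
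\begin{equation} \label{eq:char}
\E \exp(-i s h_k(iy)) = e^{-\pi s} \qquad \mbox{for all } y > 0 \, .
\end{equation}
Now argue by induction, starting from $f(0) = 1$. If $f^{(k)}(0) \neq 0$
almost surely, then $h_k(iy) \to \pi \xi_k$ as $y \downarrow 0$,
and~\eqref{eq:char} gives $\E e^{-i \pi s \xi_k} = e^{-\pi s}$ for all
$s > 0$. As $\xi_k$ is real, it is standard Cauchy. In particular
$\xi_k \neq 0$, and so $f^{(k+1)}(0) \neq 0$, almost surely.
$\Cox$

\begin{cor} \label{cor:log}
The variable $\log |f^{(k)}(0)|$ is integrable, with mean $k \log \pi$.
\end{cor}

\noindent{\sc Proof:}
We have $f^{(k)}(0) = \pi^k \xi_0 \cdots \xi_{k-1}$. Each $\log |\xi_j|$
is integrable, and its mean is zero because $\xi_j$ and $1/\xi_j$ have
the same law.
$\Cox$

\section{The Cauchy integral}
\label{sec:cauchy}

\subsection{A first moment bound}

Note that $|f(iR)| \geq 1$ for $R > 0$, since this holds for each factor.

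\begin{lem} \label{lem:moment}
For $R > 0$ and $\theta \in \R$,
$$\E \log |f(iR)| = \pi R \qquad \mbox{and} \qquad
  \E \left| \frac{f(Re^{i\theta})}{f(iR)} \right|
  \leq \exp \left( - \frac{\pi R \cos^2 \theta}{4} \right) .$$
\end{lem}

\noindent{\sc Proof:}
The first mean is $\frac{1}{2} \int_\R \log(1 + R^2/u^2) \, du = \pi R$.
For the second, observe that for real $u$,
$$\left| \frac{u - Re^{i\theta}}{u - iR} \right| = \sqrt{1 - q(u)} \, ,
  \qquad \mbox{where} \quad
  q(u) := \frac{2 u R \cos \theta}{u^2 + R^2} \in [-1,1] \, .$$
The function $q$ is odd, and the binomial series shows that
$\frac{1}{2} (\sqrt{1-q} + \sqrt{1+q}) \leq 1 - q^2/8$. Hence,
by~\eqref{eq:campbell},
$$\E \left| \frac{f_M(Re^{i\theta})}{f_M(iR)} \right|
  = \exp \int_{-M}^M \left( \sqrt{1 - q(u)} - 1 \right) du
  \leq \exp \left( - \frac{1}{8} \int_{-M}^M q(u)^2 \, du \right) .$$
Since $\int_\R q^2 = 2 \pi R \cos^2 \theta$, Fatou's lemma completes the
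proof.
$\Cox$

\medskip

From now on let $n := k+1$ and $R := n/\pi$, and define
$$B_k := \frac{k!}{2 \pi R^k} \int_0^{2\pi} |f(Re^{i\theta})|
   \left( 1 + \sqrt{n} \, |\cos \theta| \right) d\theta \, , \qquad
  Y_k := \frac{B_k}{|f^{(k)}(0)|} \, .$$

\begin{lem} \label{lem:Y}
For every $k \geq 0$ we have $Y_k \geq 1$ and $\E \log Y_k \leq 3$.
\end{lem}

\noindent{\sc Proof:}
Cauchy's formula for $f^{(k)}(0)$ gives $Y_k \geq 1$. Next, using
Lemma~\ref{lem:moment} and then the bounds $2t/\pi \leq \sin t \leq t$ on
$[0, \pi/2]$,
\begin{align*}
\E \frac{B_k}{|f(iR)|}
 & \leq \frac{k!}{R^k} \cdot \frac{2}{\pi} \int_0^{\pi/2}
    e^{-n (\sin t)^2 / 4} \left( 1 + \sqrt{n} \sin t \right) dt \\
 & \leq \frac{k!}{R^k} \cdot \frac{2}{\pi} \int_0^\infty
    e^{-n t^2/\pi^2} \left( 1 + \sqrt{n} \, t \right) dt
  \; = \; \frac{k!}{R^k} \cdot \frac{\sqrt{\pi} + \pi}{\sqrt{n}} \, .
\end{align*}
By Stirling's inequality,
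$k!/R^k = \pi^k n!/n^n \leq \pi^k e^{1-n} \sqrt{n}$, so the last
expression is at most $5 \pi^k e^{1-n}$. Jensen's inequality and
$\E \log |f(iR)| = n$ now give
$$\E \log B_k \leq n + \log \left( 5 \pi^k e^{1-n} \right)
   \leq k \log \pi + 3 \, .$$
Subtracting $\E \log |f^{(k)}(0)| = k \log \pi$
(Corollary~\ref{cor:log}) proves the lemma.
$\Cox$

\subsection{The kernel and the proof of Theorem~\ref{th:sine}}

\noindent{\sc Proof of Theorem~\ref{th:sine}:}
Let $|z| \leq L$ and $k \geq 2 \pi L$, so that $|z| \leq R/2$. Write
$\zeta := Re^{i\theta}$ and $\omega := e^{-i\theta}$. Cauchy's formula
reads
\begin{equation} \label{eq:formula}
f^{(k)}(z) = \frac{k!}{2\pi} \int_0^{2\pi} \frac{f(\zeta)}{\zeta^k}
   \left( 1 - \frac{\pi z \omega}{n} \right)^{-n} d\theta \, .
\end{equation}
The kernel $(1 - \pi z \omega/n)^{-n}$ is within $C_L/n$ of
$e^{\pi z \omega}$. As a function of a complex variable $\omega$, the
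difference $e^{\pi z \omega} - \cos \pi z - \omega \sin \pi z$ vanishes at
$\pm i$. Its quotient by $1 + \omega^2$ is therefore entire, and by the
maximum principle on $|\omega| \leq 2$ this quotient is bounded there
uniformly in $|z| \leq L$. For $\omega = e^{-i\theta}$ we have
$|1 + \omega^2| = 2 |\cos \theta|$. Enlarging $C_L$, we conclude that
\begin{equation} \label{eq:kernel}
\left| \left( 1 - \frac{\pi z \omega}{n} \right)^{-n}
   - \cos \pi z - \omega \sin \pi z \right|
   \leq \frac{C_L}{\sqrt{n}} \left( 1 + \sqrt{n} \, |\cos \theta| \right) .
\end{equation}
By~\eqref{eq:formula} and its derivative at $z = 0$, replacing the kernel
by $1$ and by $\omega$ turns the right-hand side of~\eqref{eq:formula}
into $f^{(k)}(0)$ and $f^{(k+1)}(0)/\pi$ respectively.
Thus~\eqref{eq:kernel} and the definition of $B_k$ yield
\begin{equation} \label{eq:approx}
\left| f^{(k)}(z) - f^{(k)}(0) \left( \cos \pi z + \xi_k \sin \pi z \right)
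   \right| \leq \frac{C_L B_k}{\sqrt{n}} \, .
\end{equation}

Define $U_k \in (0,1)$ by $\xi_k = -\cot \pi U_k$. By
Theorem~\ref{th:cauchy}, $U_k$ is uniform. With
$A_k := -f^{(k)}(0)/\sin \pi U_k$ we have
$$f^{(k)}(0) \left( \cos \pi z + \xi_k \sin \pi z \right)
   = A_k \sin \pi (z - U_k) \, .$$
Dividing~\eqref{eq:approx} by $|A_k| \geq |f^{(k)}(0)|$
gives~\eqref{eq:sine}, and Lemma~\ref{lem:Y} gives the required bounds on
$Y_k$. This proves Theorem~\ref{th:sine}, and with it
Theorem~\ref{th:main}.
$\Cox$

\medskip

We close by noting that the behavior of the coefficients found
in~\cite{PS17} can be read off from~\eqref{eq:approx} by Cauchy's
estimates. For instance, comparing coefficients of $z^2$ gives
$f^{(k+2)}(0)/f^{(k)}(0) = -\pi^2 + O(k^{-1/2})$ in probability. So the
Taylor coefficients of $f$ of orders $k$ and $k+2$ have opposite signs
with probability tending to~1.

\end{document}
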